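\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{nul}[thm]{}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{rec}[thm]{Recollection}

\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mor}{Mor}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathit{op}}
\newcommand{\vop}{\mathit{vop}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\uFun}{\underline{\mathrm{Fun}}}
\newcommand{\uTop}{\underline{\mathbf{Top}}}
\newcommand{\uP}{\underline{\mathbf{P}}}
\newcommand{\dn}{\mathbin{\downarrow}}

\title[Parametrized higher category theory from one lemma]{The elements of parametrized higher category theory from one extension lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

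\begin{document}

\begin{abstract}
We give a short proof of the three key results of Expos\'e I of Barwick, Dotto, Glasman, Nardin, and Shah: (1) the universal property of the $T$-$\infty$-category of $T$-objects, (2) the internal Hom of $T$-$\infty$-categories, and (3) the parametrized Yoneda lemma. The base $T$ is arbitrary, and the models are the original explicit ones. The first two results are cases of a single statement, which is proved by applying one elementary extension lemma twice: once to show that the models are cocartesian fibrations, and once to obtain their universal property. The argument for them needs no model structure, marked simplicial set, flat fibration, or straightening.
\end{abstract}

\maketitle

\tableofcontents

\section{Parametrized $\infty$-categories}

Fix an $\infty$-category (that is, a quasicategory) $T$, and put $S=T^{\op}$. Following Barwick, Dotto, Glasman, Nardin, and Shah \cite{ExpI}, we encode a family of $\infty$-categories indexed by $T$ as a fibration over $S$.

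\begin{dfn}
A \emph{$T$-$\infty$-category} is a cocartesian fibration $C\to S$; its fibre over $V$ is denoted $C_V$. A \emph{$T$-functor} is a map over $S$ that preserves cocartesian edges. It is an \emph{equivalence}, or is \emph{fully faithful}, if it is so on each fibre.

For simplicial sets $X$ and $Y$ over $S$, the $n$-simplices of $\Fun_{/S}(X,Y)$ are the maps $X\times\Delta^n\to Y$ over $S$. For $T$-$\infty$-categories $C$ and $D$, we let $\Fun_S(C,D)\subset\Fun_{/S}(C,D)$ be the full subcategory of $T$-functors.
\end{dfn}

The paper \cite{ExpI} writes down simplicial sets $\underline{D}_T$ and $\uFun_S(D,E)$ over $S$, and a Yoneda functor $j$. Its key results, Ths.~7.8, 9.7, and 10.4 there, assert that
\begin{gather*}
\Fun_S(C,\underline{D}_T)\simeq\Fun(C,D),\\
\uFun_S(C,\uFun_S(D,E))\simeq\uFun_S(C\times_SD,E),
\end{gather*}
and that $j$ is fully faithful. They are Ths.~\ref{thm:objects}, \ref{thm:hom}, and \ref{thm:yoneda} below.

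Much of the difficulty lies in showing that these simplicial sets are fibrations in the first place. The usual tool is the theorem that a cartesian fibration pulls an inner horn inclusion back to a categorical equivalence. Lurie obtains this from his theory of mapping simplices \cite[\S\S 3.2.2, 3.3.1]{HTT}; see also \cite[Tag 025H]{Kerodon}. Nguyen \cite[Th.~4.7]{Nguyen} proves it without straightening, by means of the covariant and cocartesian model structures. Both \cite{ExpI} and Shah's later account \cite{Shah} then work with marked simplicial sets and with base change theorems for model structures on them, from \cite[App.~B]{HA} and \cite[\S 6]{BarShah}.

Alternatively, one can work with functors to $\mathbf{Cat}_\infty$ or with internal categories, as do Gepner--Haugseng--Nikolaus \cite{GHN}, Cnossen--Lenz--Linskens \cite{CLL}, and Martini \cite{Martini}. There the bare existence of an internal Hom is formal. To return to fibrations, however, one needs the straightening theorem, and the explicit models must still be identified.

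We bypass both routes with the following observation. Over a simplex $\Delta^n$, the relevant cartesian fibration deforms onto its part over the face $\Delta^{\{0,\dots,k\}}$. This deformation preserves the part over the horn $\Lambda^n_k$, and for $k>0$ it does not move the \emph{first vertex} of any simplex missing from that part. The first vertex is the only one at which the standard filtration of a prism imposes a condition, so inner horns can be filled directly. The same deformation produces the cocartesian edges, and a second deformation gives the universal properties.

We have not found this treatment of horns in the literature, but its ingredients have precedents. The prism filtration is classical; compare \cite[\S\S 2.1.2, 2.4.1]{HTT} and \cite[Lm.~3.2]{Stevenson}. Deformation retracts are used to pull back right anodyne maps by Cisinski \cite[\S 4.4]{Cisinski}. Our second deformation is the \emph{strong pushforward} of \cite[\S 6]{ExpI}, where a precursor is credited to Glasman; we construct it afresh. Our last section follows the outline of \cite[\S 10]{ExpI} and supplies the details.

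\begin{rec}\label{rec:facts}
Until the last section, we use only the following basic facts. The fibrations in them are between $\infty$-categories.
\begin{enumerate}
\item[(F1)] For an inner fibration, an edge is an equivalence if and only if it is cocartesian and lies over an equivalence \cite[Pr.~2.4.1.5]{HTT}.
\item[(F2)] If the edge $01$ of a $2$-simplex is cocartesian, then the edge $12$ is cocartesian if and only if the edge $02$ is \cite[Pr.~2.4.1.7]{HTT}. With (F1), this shows that being cocartesian is invariant under equivalence of edges, and that cocartesian lifts with a given source are unique up to equivalence.
\item[(F3)] Cocartesian fibrations are stable under base change and composition. An edge of a base change is cocartesian exactly when its image is. An edge is cocartesian for a composite exactly when it is cocartesian at both stages \cite[\S\S 2.4.1, 2.4.2]{HTT}.
\item[(F4)] For $X'\subset X$, the inclusion $(X\times\Lambda^2_1)\cup(X'\times\Delta^2)\subset X\times\Delta^2$ is inner anodyne \cite[Cor.~2.3.2.4]{HTT}.
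\item[(F5)] The fibres of $\Fun(\Delta^1,S)\to S\times S$ are Kan complexes. The $\infty$-category $S^{V/}=\{V\}\times_S\Fun(\Delta^1,S)$ has $\id_V$ as an initial object, and the target map $S^{V/}\to S$ is a left fibration \cite[\S\S 1.2.2, 4.2.1]{HTT}.
\end{enumerate}
Large $\infty$-categories are handled by passing to a larger universe.
\end{rec}

\section{A technical result: extension along a deformation}

All the lifting problems in this paper are solved by one filtration. For a homotopy $h\colon X\times\Delta^1\to Y$, we write $h_0$ and $h_1$ for its ends, and $h(v)$ for the edge $h|\{v\}\times\Delta^1$ traced by a vertex $v$. A map \emph{inverts} an edge if it sends that edge to an equivalence.

\begin{ntn}
Throughout this section, $q\colon E\to S$ is an inner fibration, $X$ is a simplicial set, and $A\subset X$ is a simplicial subset containing every vertex. A simplex of $X$ is \emph{missing} if it does not lie in $A$.
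\end{ntn}

\begin{lem}\label{lem:prism}
Let $b\colon X\times\Delta^1\to S$ be a map, and let
\[g\colon(X\times\{0\})\cup(A\times\Delta^1)\to E\]
be a partial lift of $b$. If $g(v)$ is $q$-cocartesian whenever $v$ is the first vertex of a missing simplex, then $g$ extends to a lift of $b$.
\end{lem}

\begin{proof}
By induction on skeleta, we may assume that $X=\Delta^m$ and $A=\partial\Delta^m$ with $m\geq1$, and that $g(0)$ is cocartesian. The prism is the union of the simplices
\[\tau_i=\big((0,0),\dots,(i,0),(i,1),\dots,(m,1)\big),\qquad 0\leq i\leq m,\]
which we attach in the order $\tau_m,\dots,\tau_0$. The face of $\tau_i$ opposite $(i,1)$ lies in $\tau_{i+1}$, or in $\Delta^m\times\{0\}$ if $i=m$. The face opposite $(i,0)$ is new. All other faces lie in $\partial\Delta^m\times\Delta^1$. Hence $\tau_i$ is attached along $\Lambda^{m+1}_i$. For $i>0$ this horn is inner, and for $i=0$ its initial edge is sent to the cocartesian edge $g(0)$.
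\end{proof}

\begin{lem}[Extension lemma]\label{lem:ext}
Let $X$ lie over $S$, and let $h\colon X\times\Delta^1\to X$ be a homotopy over $S$ with $h(A\times\Delta^1)\subset A$. A map $f\colon A\to E$ over $S$ extends to a map $X\to E$ over $S$ in each of the following cases.
\begin{enumerate}
\item[(a)] $h_1=\id$, $h_0(X)\subset A$, and $f$ inverts $h(v)$ whenever $v$ is the first vertex of a missing simplex.
\item[(b)] $h_0=\id$, $h_1(X)\subset A$, and $f$ inverts $h(v)$ whenever $v$ is the last vertex of a missing simplex.
\end{enumerate}
\end{lem}

\begin{proof}
In case (a), the composite $f\circ h$ is defined on $(X\times\{0\})\cup(A\times\Delta^1)$. Extend it by Lm.~\ref{lem:prism} and (F1), and restrict to $X\times\{1\}$. Case (b) is case (a) for the opposite simplicial sets.
\end{proof}

\section{Two deformations of the lax pullback}

We shall apply the extension lemma to two homotopies. Each shortens or lengthens an arrow of $S$ at its source and leaves the target alone.

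\begin{ntn}\label{ntn:lax}
For simplicial sets $K$ and $D$ over $S$, put
\[K\dn D=K\times_S\Fun(\Delta^1,S)\times_SD,\]
where $K$ is attached at the source and $D$ at the target. We always regard $K\dn D$ as lying over $S$ \emph{by way of $D$}. A map $Y\to K\dn D$ is a triple consisting of a map $Y\to K$, a homotopy $Y\times\Delta^1\to S$, and a map $Y\to D$, such that the homotopy runs from the image of the first map to the image of the last. We denote the triple of the identity map by $(\pi,\gamma,\delta)$. Constant homotopies give an inclusion
\[\iota\colon K\times_SD\hookrightarrow K\dn D,\]
by which we view $K\times_SD$ as a simplicial subset. For $V\in S$, we write $V\dn D$ for $\{V\}\dn D=S^{V/}\times_SD$.

An edge of $K\dn D$ is \emph{$D$-constant} if its image in $D$ is degenerate. If its image in $K$ is degenerate as well, then it lies in a Kan complex by (F5), so every map from $K\dn D$ to an $\infty$-category inverts it.
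\end{ntn}

\begin{lem}\label{lem:lambda}
Let $\sigma\colon\Delta^n\to S$ be a simplex, let $0\leq k\leq n$, and let $\mu\colon\Delta^n\times\Delta^1\to\Delta^n$ be the homotopy from $\min(-,k)$ to the identity. Put $X=\Delta^n\dn D$ and $X'=\Delta^{\{0,\dots,k\}}\dn D$. There is a homotopy $\lambda\colon X\times\Delta^1\to X$ over $D$ that covers $\mu$, is constant on $X'$, and has $\lambda_1=\id$. In particular, $\lambda_0$ is a retraction onto $X'$.
\end{lem}

\begin{proof}
The homotopies $\sigma\mu(\pi\times\id)$ and $\gamma$ are composable, so they define a map $X\times\Lambda^2_1\to S$. The first of them is constant on $X'$, so we may extend over $X'\times\Delta^2$ by $\gamma(\id\times s^0)$. By (F4), we may extend further to $\theta\colon X\times\Delta^2\to S$. Define $\kappa\colon\Delta^1\times\Delta^1\to\Delta^2$ by $\kappa(t,0)=t$ and $\kappa(t,1)=2$, and put
\[\lambda=\big(\mu(\pi\times\id),\ \theta(\id\times\kappa),\ \delta\big).\]
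Since $\kappa(1,-)$ is the edge $12$, we have $\lambda_1=\id$. Since $s^0\kappa(t,u)=u$, the homotopy is constant on $X'$.
\end{proof}

\begin{lem}\label{lem:rho}
Let $C$ be a $T$-$\infty$-category, and put $X=C\dn D$. There is a homotopy $\rho\colon X\times\Delta^1\to X$ over $D$, constant on $C\times_SD$, from the identity to a retraction $P\colon X\to C\times_SD$, such that:
\begin{enumerate}
\item every edge $\rho(v)$ has cocartesian image in $C$;
\item if an edge $w$ has cocartesian image in $C$, then so does $P(w)$.
\end{enumerate}
It may be taken to be the base change along $D\to S$ of such a homotopy on $C\dn S$.
\end{lem}

\begin{proof}
As $C\dn D=(C\dn S)\times_SD$, it is enough to treat $D=S$. We lift $\gamma$ to a homotopy $c\colon X\times\Delta^1\to C$ with $c_0=\pi$. Take $c$ constant on $\iota(C)$, choose a cocartesian edge $c(v)$ at each remaining vertex, and apply Lm.~\ref{lem:prism}. Now put
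\[\rho=\big(c,\ \gamma(\id\times\max),\ \delta\big),\]
where $\max\colon\Delta^1\times\Delta^1\to\Delta^1$. The middle entry is $\gamma$ at time $0$ and is constant at time $1$, so $\rho$ is a deformation of the required kind, and (1) holds. For (2), apply (F2) to the two triangles of the square $c|w\times\Delta^1$.
\end{proof}

\section{Cofree parametrized $\infty$-categories}

The $T$-objects and the internal Hom both come from the following construction. In this section, $D\to S$ is any map of simplicial sets, and $E\to S$ is any inner fibration.

\begin{dfn}
Define $H=H(D,E)$ over $S$ by the bijections
\[\Mor_{/S}(K,H)\cong\Mor_{/S}(K\dn D,E),\]
natural in $K\to S$. Its fibre over $V$ is $\Fun_{/S}(V\dn D,E)$. An edge of $H$ is \emph{special} if the corresponding map $\Delta^1\dn D\to E$ inverts every $D$-constant edge.
\end{dfn}

\begin{prp}\label{prp:fib}
The map $H\to S$ is a cocartesian fibration, and its cocartesian edges are the special edges.
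\end{prp}

\begin{proof}
Let $n\geq2$ and $0\leq k<n$, and consider a horn $\Lambda^n_k\to H$ over a simplex $\Delta^n\to S$. If $k=0$, assume that its edge $01$ is special. To fill the horn is to extend a map $f$ from $A=\Lambda^n_k\dn D$ to $X=\Delta^n\dn D$.

We apply Lm.~\ref{lem:ext}(a) to the homotopy $\lambda$ of Lm.~\ref{lem:lambda}. The subset $A$ contains every vertex, and it contains $\lambda_0(X)$ because $k<n$. It is preserved by $\lambda$, since the only vertex that $\mu$ can add to a face of $\Delta^n$ is $k$. The image in $\Delta^n$ of a missing simplex contains every vertex other than $k$. So its first vertex $v$ lies over $0$, or else $k=0$ and $v$ lies over $1$. In the first case, $\lambda(v)$ is degenerate. In the second, it is a $D$-constant edge over $01$, which $f$ inverts by assumption. The horn can therefore be filled. Thus $H\to S$ is an inner fibration, and special edges are cocartesian.

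Next let $\alpha\colon V\to W$ be an edge of $S$, and let $f\colon V\dn D\to E$ be an object of $H_V$. Take $n=1$ and $k=0$ in Lm.~\ref{lem:lambda}. Then
\[f\lambda_0\colon\Delta^1\dn D\to E\]
is an edge over $\alpha$ with source $f$. It is special, because $\lambda_0$ sends $D$-constant edges to $D$-constant edges of $V\dn D$, and $f$ inverts these by Nt.~\ref{ntn:lax}. Hence $H\to S$ is a cocartesian fibration.

Finally, let $e$ be a cocartesian edge over $\alpha$, and let $e'$ be a special edge over $\alpha$ with the same source. There is a $2$-simplex $\tau$ over $s_1\alpha$ whose edges $01$ and $02$ are $e'$ and $e$. By (F1) and (F2), its edge $12$ is an equivalence $u$ of $H_W$, so the components of $u$ are equivalences of $E$. Let $w$ be a $D$-constant edge of $\Delta^1\dn D$ over the nondegenerate edge of $\Delta^1$. Then $(\id,s_1w)$ is a $2$-simplex of
\[\Delta^2\times_{\Delta^1}(\Delta^1\dn D)=\Delta^2\dn D.\]
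Its image under $\tau$ exhibits $e(w)$ as a composite of $e'(w)$ and a component of $u$, so $e$ inverts $w$. The remaining $D$-constant edges are inverted by Nt.~\ref{ntn:lax}. Thus $e$ is special.
\end{proof}

\begin{nul}\label{nul:adm}
Let $C$ be a $T$-$\infty$-category. Call a map $F\colon C\dn D\to E$ over $S$ \emph{admissible} if it inverts every $D$-constant edge whose image in $C$ is cocartesian. By Pr.~\ref{prp:fib}, the isomorphism
\[\Fun_{/S}(C,H)\cong\Fun_{/S}(C\dn D,E)\]
identifies $\Fun_S(C,H)$ with the full subcategory of admissible maps. An admissible $F$ inverts every edge $\rho(v)$. Hence $F\rho$ is a natural transformation from $F$ to $F\iota P$ whose components are equivalences.
\end{nul}

\begin{thm}\label{thm:main}
For every $T$-$\infty$-category $C$, restriction along $\iota$ is a trivial fibration
\[\Fun_S(C,H(D,E))\to\Fun_{/S}(C\times_SD,E).\]
\end{thm}

\begin{proof}
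We solve the lifting problem for $\partial\Delta^n\subset\Delta^n$. Put $X=C\dn D$.

For $n=0$, we are given $f\colon C\times_SD\to E$, and $fP$ is an extension. Let $w$ be a $D$-constant edge with cocartesian image in $C$. By Lm.~\ref{lem:rho}(2), $P(w)$ is a pair consisting of a degenerate edge of $D$ and a cocartesian edge in a fibre of $C$. The latter is an equivalence of that fibre by (F1), so $f$ inverts $P(w)$. Thus $fP$ is admissible.

For $n\geq1$, we are given a map $f$ on
\[A=\big((C\times_SD)\times\Delta^n\big)\cup\big(X\times\partial\Delta^n\big)\]
that is admissible on each $X\times\{i\}$, and we must extend it to $X\times\Delta^n$. The subset $A$ contains every vertex. The homotopy $\rho\times\id_{\Delta^n}$ starts at the identity, preserves $A$, and ends in $A$. By admissibility, $f$ inverts the edge traced by every vertex. So Lm.~\ref{lem:ext}(b) applies.
\end{proof}

\section{$T$-objects in $\infty$-categories}

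The first of the three results is now a special case.

\begin{rec}
For an $\infty$-category $D$, the simplicial set $\underline{D}_T$ of \emph{$T$-objects in $D$} is defined in \cite[Df.~7.4]{ExpI} by
\[\Mor_{/S}(K,\underline{D}_T)\cong\Mor\big(K\times_S\Fun(\Delta^1,S),D\big),\]
where the fibre product uses the source map. In other words, $\underline{D}_T=H(S,D\times S)$.
\end{rec}

\begin{thm}\label{thm:objects}
For any $\infty$-category $D$, the simplicial set $\underline{D}_T$ is a $T$-$\infty$-category. For any $T$-$\infty$-category $C$, restriction along $\iota$ is a trivial fibration
\[\Fun_S(C,\underline{D}_T)\to\Fun(C,D),\]
natural in $C$ and $D$.
\end{thm}

\begin{proof}
Apply Pr.~\ref{prp:fib} and Th.~\ref{thm:main} to $H(S,D\times S)$.
\end{proof}

By naturality, this trivial fibration is composition with a functor $\varepsilon\colon\underline{D}_T\to D$, namely the image of the identity of $\underline{D}_T$.

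\section{Parametrized functor categories}

Now let $D$ and $E$ be $T$-$\infty$-categories. To obtain the internal Hom, we restrict Th.~\ref{thm:main} to full subcategories.

\begin{rec}
By (F3) and (F5), $V\dn D$ is a $T$-$\infty$-category. An edge of it is cocartesian over $S$, or equivalently over $S^{V/}$, exactly when its image in $D$ is cocartesian. Let
\[\uFun_S(D,E)\subset H(D,E)\]
be the full subcategory spanned by the $T$-functors $V\dn D\to E$, for all $V$. Its fibre over $V$ is $\Fun_S(V\dn D,E)$. This is the simplicial set of \cite[Df.~9.2]{ExpI}, because a map $K\dn D\to K\dn E$ over $K\dn S$ amounts to a map $K\dn D\to E$ over $S$.
\end{rec}

\begin{prp}\label{prp:homfib}
The map $\uFun_S(D,E)\to S$ is a cocartesian fibration, and its cocartesian edges are the special edges.
\end{prp}

\begin{proof}
If $f$ is a $T$-functor, then so is the target of the special lift $f\lambda_0$ constructed in Pr.~\ref{prp:fib}, since $\lambda_0$ is a map over $D$. These lifts therefore lie in the full subcategory $\uFun_S(D,E)$, and special edges remain cocartesian there. Any cocartesian edge of the subcategory is equivalent to one of these lifts, so it is cocartesian in $H(D,E)$, hence special.
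\end{proof}

\begin{thm}\label{thm:hom}
For any $T$-$\infty$-categories $C$, $D$, and $E$, restriction along $\iota$ defines
\begin{enumerate}
\item a natural equivalence of $T$-$\infty$-categories
\[\uFun_S(C,\uFun_S(D,E))\to\uFun_S(C\times_SD,E);\]
\item a natural trivial fibration
\[\Fun_S(C,\uFun_S(D,E))\to\Fun_S(C\times_SD,E).\]
\end{enumerate}
\end{thm}

\begin{proof}
We begin with (2). By Pr.~\ref{prp:homfib}, its source is the full subcategory of those admissible maps $F\colon C\dn D\to E$ that satisfy the following condition:
\begin{itemize}
\item[$(*)$] $F(w)$ is cocartesian whenever $w$ has degenerate image in $C$ and cocartesian image in $D$.
\end{itemize}
We show that an admissible $F$ satisfies $(*)$ if and only if $F\iota$ is a $T$-functor. The map in (2) is then a base change of the trivial fibration of Th.~\ref{thm:main}.

Assume that $F\iota$ is a $T$-functor, and let $w$ be as in $(*)$. Then $P(w)$ has cocartesian images in both $C$ and $D$, so $F\iota P(w)$ is cocartesian. By \ref{nul:adm}, it is equivalent to $F(w)$.

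Conversely, assume $(*)$. Let $u\colon x\to x'$ and $w\colon d\to d'$ be cocartesian edges of $C$ and $D$ over an edge $\alpha$ of $S$. The inequality $s^0\leq s^1$ of maps $\Delta^2\to\Delta^1$ gives a homotopy from $s_0\alpha$ to $s_1\alpha$. Together with $s_0u$ and $s_1w$, it defines a $2$-simplex
\[(x,\id,d)\to(x,\alpha,d')\to(x',\id,d')\]
of $C\dn D$ whose long edge is $\iota(u,w)$. The map $F$ sends the first edge to a cocartesian edge by $(*)$, and it inverts the second by admissibility. So $F\iota(u,w)$ is cocartesian. This proves (2).

For (1), a map $K\to\uFun_S(C,\uFun_S(D,E))$ over $S$ gives a map $(K\dn C)\dn D\to E$, which we restrict along $\iota$ to
\[(K\dn C)\times_SD=K\dn(C\times_SD).\]
This defines a map $R\colon\uFun_S(C,\uFun_S(D,E))\to H(C\times_SD,E)$ over $S$. On the fibre over $V$, it is the map (2) for the $T$-$\infty$-category $V\dn C$. Hence $R$ lands in $\uFun_S(C\times_SD,E)$ and is a fibrewise trivial fibration onto it.

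It remains to see that $R$ preserves special edges. Let $\Phi\colon\Delta^1\dn C\to\uFun_S(D,E)$ be a special edge of the source. A $(C\times_SD)$-constant edge of $\Delta^1\dn(C\times_SD)$ is a pair $(w,\id_d)$ with $w$ a $C$-constant edge. The edge $\Phi(w)$ is an equivalence, hence cocartesian, hence special. The value of $R(\Phi)$ on $(w,\id_d)$ is the value of $\Phi(w)$ on a $D$-constant edge, so it is an equivalence.
\end{proof}

\section{The parametrized Yoneda embedding}

In this section we also use some unparametrized theory: the classification of left fibrations by functors to the $\infty$-category $\Top$ of spaces, the Yoneda lemma, and the fact that a natural transformation is invertible when its components are. A functor to $\Top$ is corepresented by an element exactly when that element is initial in the associated left fibration \cite[Pr.~4.4.4.5]{HTT}.

\begin{rec}
Let $C$ be a $T$-$\infty$-category. The definition of the Yoneda functor in \cite[\S 10]{ExpI} starts from two constructions of Barwick, Glasman, and Nardin \cite[\S\S 3, 5]{BGN}. These are the fibrewise opposite $C^{\vop}$, a $T$-$\infty$-category with the same objects as $C$, and the fibrewise twisted arrow left fibration
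\[M\colon N=\widetilde{\mathscr{O}}(C/S)\to C\times_SC^{\vop}.\]
(We have exchanged the two factors.) The objects of $N$ are the arrows $z\to x$ in the fibres of $C$, and $M$ sends such an arrow to $(x,z)$. We need two features of the construction.
\begin{enumerate}
\item[(Y1)] Over $V\in S$, the map $M$ is equivalent to the twisted arrow fibration of $C_V$. In particular, $\id_x$ is initial in the fibre of $N_V\to C_V$ over $x$, and also in the fibre of $N_V\to C^{\vop}_V$ over $x$.
\item[(Y2)] Each cocartesian edge $x\to x'$ of $C$ lifts to an edge $\id_x\to\id_{x'}$ of $N$ whose image in $C^{\vop}$ is cocartesian. (In the description of the edges of $N$ in \cite[10.1]{ExpI}, take $\phi$ and $\xi$ to be the given edge, and $\psi$ to be an identity.)
\end{enumerate}
\end{rec}

\begin{dfn}
Let $m\colon C\times_SC^{\vop}\to\Top$ classify $M$, and put
\[\uP(C)=\uFun_S(C^{\vop},\uTop_T).\]
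The \emph{parametrized Yoneda embedding} $j\colon C\to\uP(C)$ is a lift of $m$ through the trivial fibrations
\[\Fun_S(C,\uP(C))\to\Fun_S(C\times_SC^{\vop},\uTop_T)\to\Fun(C\times_SC^{\vop},\Top)\]
of Ths.~\ref{thm:hom} and \ref{thm:objects}. It is unique up to contractible choice.
\end{dfn}

\begin{nul}\label{nul:y}
Fix $V\in S$, and put $B=V\dn C^{\vop}$. By Th.~\ref{thm:objects}, composition with $\varepsilon$ is an equivalence
\[\uP(C)_V=\Fun_S(B,\uTop_T)\to\Fun(B,\Top).\]
The $T$-functor $j$ corresponds to an admissible map $J\colon C\dn C^{\vop}\to\uTop_T$ with $\varepsilon J\iota=m$. By \ref{nul:adm}, we have $\varepsilon J\simeq mP$. Restricting to $C_V\dn C^{\vop}=C_V\times B$, we find that $j_V$ is identified with
\[y\colon C_V\to\Fun(B,\Top),\qquad y(x)=mP(x,-).\]
For $x\in C_V$, write $b_x=(\id_V,x)\in B$. Since $P$ is a retraction, $y(x')(b_x)=m(x',x)$, naturally in $x'\in C_V$.
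\end{nul}

\begin{prp}\label{prp:corep}
The element $\id_x\in y(x)(b_x)$ exhibits $y(x)$ as corepresented by $b_x$. Consequently, for every $F\in\uP(C)_V$, evaluation at this element is an equivalence
\[\Map_{\uP(C)_V}(j(x),F)\simeq\varepsilon F(b_x).\]
\end{prp}

\begin{proof}
By Lm.~\ref{lem:rho}, we may take $P(x,-)\colon B\to C\times_SC^{\vop}$ to be the base change of a functor $S^{V/}\to C$ over $S$, written $\alpha\mapsto\alpha_!x$. This functor sends $\id_V$ to $x$, and it sends every edge to a cocartesian edge. So $y(x)$ classifies the left fibration
\[L=S^{V/}\times_CN\to B,\]
and we must show that $e=(\id_V,\id_x)$ is initial in $L$.

By (F3), $L\to S^{V/}$ is a cocartesian fibration, and an edge is cocartesian when its image in $C^{\vop}$ is. By (Y1), its fibre $L_\alpha$ has the initial object $e_\alpha=(\alpha,\id_{\alpha_!x})$. Choose an edge $\id_V\to\alpha$ of $S^{V/}$. By (Y2), it lifts to a cocartesian edge $e\to e_\alpha$. For $l\in L_\alpha$ we therefore have a fibre sequence \cite[Pr.~2.4.4.2]{HTT}
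\[\Map_{L_\alpha}(e_\alpha,l)\to\Map_L(e,l)\to\Map_{S^{V/}}(\id_V,\alpha).\]
The outer terms are contractible, so $e$ is initial. The last assertion is now the ordinary Yoneda lemma for $B$.
\end{proof}

\begin{thm}[Parametrized Yoneda lemma]\label{thm:yoneda}
For every $T$-$\infty$-category $C$, the $T$-functor $j\colon C\to\uP(C)$ is fully faithful.
\end{thm}

\begin{proof}
For $x,x'\in C_V$, consider the maps
\[\Map_{C_V}(x,x')\to\Map(y(x),y(x'))\to y(x')(b_x)=m(x',x).\]
The second is evaluation at $\id_x$, which is an equivalence by Pr.~\ref{prp:corep}. The composite is the action of the functor $m(-,x)\colon C_V\to\Top$ on $\id_x$, which is an equivalence by (Y1). Hence the first map is an equivalence, and $j_V$ is fully faithful by \ref{nul:y}.
\end{proof}

\appendix

\section{Notational glossary}

\noindent
\begin{tabular}{lp{0.76\linewidth}}
$\underline{D}_T$ & the $T$-objects in $D$, that is, $H(S,D\times S)$; see \S 5.\\
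$\Fun_{/S}$, $\Fun_S$ & all functors over $S$, and the $T$-functors among them; see \S 1.\\
$\uFun_S(D,E)$ & the internal Hom, a full subcategory of $H(D,E)$; see \S 6.\\
$H(D,E)$ & the simplicial set representing $K\mapsto\Mor_{/S}(K\dn D,E)$; see \S 4.\\
$K\dn D$, $\iota$ & the lax pullback over $S$, and the inclusion of $K\times_SD$; see Nt.~\ref{ntn:lax}.\\
$\lambda$ & the deformation of $\Delta^n\dn D$ onto a front face; see Lm.~\ref{lem:lambda}.\\
$\rho$, $P$ & the deformation of $C\dn D$ onto $C\times_SD$, and its end; see Lm.~\ref{lem:rho}.\\
$s^i$, $s_i$ & the codegeneracy maps and the degeneracy operators.\\
\end{tabular}

\end{document}
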